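# Dimension limits of the multiscale bootstrap for testing regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approximately unbiased (AU) test asks whether a mean vector lies in a region. It counts the bootstrap replicates falling in the region at several resample sizes $m$, and extrapolates to $m=-n$ by a polynomial with $k$ terms. Its theory assumes a parametric model of fixed dimension, yet it is applied with nonparametric resampling to data of large dimension $d$. We determine how large $d$ may be. If the boundary has smoothness $\beta\le 2k$, the test with Gaussian multiplier resampling has asymptotically correct size and optimal local power for $d=o(n^{1-1/\beta})$, under moment conditions only. No test achieves this beyond that range, even if it knows the region. In the normal model with an analytic boundary, the range extends to $d\le cn$. Ordinary resampling with replacement has a barrier of its own. It is valid up to $d=o(n^{3/4})$, but at $d=n^{3/4}\log n$ its size can tend to one for a quadric, whatever the value of $k$. The number of replicates required is $\exp\{\Theta(d^2/n)\}$, and no procedure that sees the region only through membership can improve the order of this exponent. The analysis rests on a parabolic equation for the bootstrap $z$-value, which shows that extrapolation to negative variance turns it into an approximate Brownian motion.

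## 1. Introduction

Let $X_1,\dots,X_n$ be independent copies of a random vector with mean $\mu$ and covariance $\Sigma$, and let $y=\bar X$. The problem of regions (Efron and Tibshirani, 1998) is to test $\mu\in H$ when the set $H$ is accessible only by checking whether a point belongs to it. For example, $H$ may be the set of inputs from which an algorithm returns a given tree or cluster.

The bootstrap probability $\mathrm{BP}_{\sigma^2}(H|y)$ is the probability that a replicate $Y^*$, generated with $\sigma^2$ times the variance of $y$, falls in $H$. Felsenstein (1985) used it with $\sigma^2=1$. The multiscale bootstrap of Shimodaira (2002, 2008) computes
$$z(\sigma^2)=\sigma\,\bar\Phi^{-1}\bigl(\mathrm{BP}_{\sigma^2}(H|y)\bigr),\qquad \bar\Phi=1-\Phi,$$
at several scales. It fits a polynomial in $\sigma^2$ with $k$ terms, evaluates it at $\sigma^2=-1$, and applies $\bar\Phi$. We write $\mathrm{AU}k$ for the resulting $p$-value. The method is a standard tool in phylogenetics and in cluster analysis (Suzuki and Shimodaira, 2006).

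For the normal model of fixed dimension and $\mu\in\partial H$, Shimodaira (2014) obtained
$$P(\mathrm{AU}<\alpha)=\Phi\bigl(z_\alpha+\tfrac43\gamma_3\bigr)+O(n^{-2}),\tag{1}$$
where $z_\alpha=\Phi^{-1}(\alpha)$ and $\gamma_3=O(n^{-3/2})$ is proportional to the sum of the cubed principal curvatures. He then removed $\gamma_3$ by adding a second level of bootstrap. There are versions for exponential families (Shimodaira, 2004) and for selective inference (Terada and Shimodaira, 2017).

This theory differs from practice in two respects. Resampling in practice is nonparametric, and is connected with the theory by assuming an unspecified transformation to normality. Also, $y$ may consist of thousands of pairwise distances or pattern frequencies, while the remainder in (1) depends on the dimension $d$ in an unknown way. The mean curvature is of order $d/\sqrt n$. Once $d\gg\sqrt n$ it is no longer a small correction, and the bootstrap probabilities lie deep in a tail. It is then unclear whether the test is correct even to first order.

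We close both gaps for smooth boundaries. Table 1 summarizes the results. There, "valid" means that the rejection probability tends to $\alpha$ on the boundary, and that the local power tends to that of the one-sided $z$-test which knows the tangent plane.

**Table 1.** Range of dimension for the AU test.

| Data and resampling | Boundary | Valid for | Beyond this range |
|---|---|---|---|
| normal model | analytic | $d\le cn$, with $k=\lceil\log n\rceil$ | no test is valid if $d/n\to\infty$ |
| nonparametric, Gaussian multipliers | smoothness $\beta\le2k$ | $d=o(n^{1-1/\beta})$ | no test is valid |
| nonparametric, $m$-out-of-$n$ | smoothness $\beta\ge4$ | $d=o(n^{3/4})$, with $k\ge2$ | size can tend to one at $d=n^{3/4}\log n$, for every $k$ |

In particular, the original two-term AU test with ordinary resampling attains the largest dimension that any test can attain for boundaries of smoothness four. In the normal model we also prove a finite-sample bound on the bias, of order
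$$d\,n^{-3/2}\log n+\sqrt n\,(d/n)^k$$
for fixed $k$. Finally, we determine the Monte Carlo cost. It is $\exp\{\Theta(d^2/n)\}$, and it belongs to the problem rather than to the algorithm.

The closest earlier work on dimension concerns estimation of a known smooth functional. The threshold $n^{1-1/\beta}$ was found there by Koltchinskii and Zhilova (2021), following Nemirovski (2000); see also Koltchinskii and Li (2023). Those methods evaluate the functional or its derivatives, which the AU test cannot do. Katsevich and Katsevich (2025) give dimension-explicit expansions of rare-event probabilities. We need instead an expansion of the normal quantile of the probability, uniform from the centre of the distribution into both tails. Extrapolation to negative variance goes back to Stefanski (1989) and Cook and Stefanski (1994). To our knowledge, the validity of the AU test has not previously been proved in growing dimension.

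Section 3 defines the methods and states their scaling-law. Section 4 prepares the geometry, and Section 5 gives the main results. Proofs are collected in the Appendix.

## 2. Conventional testing procedures

Take $H$ to be the unit ball of $\mathbb R^d$, and let $y\sim N(\mu,I/n)$ with $\|\mu\|=1$. The signed likelihood ratio statistic is $\sqrt n(\|y\|-1)$. For $d=o(n)$ it equals a standard normal variable plus $\{1+o_P(1)\}d/(2\sqrt n)+o_P(1)$. Its size therefore tends to one when $d/\sqrt n\to\infty$. The ordinary bootstrap probability does no better, because $H$ lies inside each of its tangent half-spaces. The test that rejects when a $\chi^2_d$ confidence ball misses $H$ controls the size, but it has no power against alternatives at distance $O(n^{-1/2})$ when $d\to\infty$ and $d=o(n)$.

If a formula $H=\{f\le0\}$ is available, one can studentize a bias-reduced estimator of $f(\mu)$. The AU test has no such formula. We will show that it implicitly computes a studentized estimator of this kind from the counts alone.

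## 3. Bootstrap methods

### 3.1. Regions and dimension

The observations lie in $\mathbb R^D$, where $D$ is arbitrary. Vectors carry the Euclidean norm, or the Hermitian norm if they are complex. Matrices and derivatives carry operator norms, and $x\cdot x'=\sum x_ix_i'$. Fix $B\ge2$. The dimension enters only through a number $d\ge1$ with
$$\|\Sigma\|\le B,\qquad \operatorname{tr}\Sigma\le Bd .$$
Thus $d$ is an upper bound on an effective dimension, and it may always be enlarged. Put $\delta=d/n$.

Let $H$ be a Borel set and $\mu_0\in\partial H$. Let $f$ be holomorphic on $\{x\in\mathbb C^D:\|x-\mu_0\|<1/B\}$ and real at real points, with
$$|f|\le B,\qquad f(\mu_0)=0,\qquad \omega^2:=g\cdot\Sigma g\ge1/B,\quad\text{where } g=\nabla f(\mu_0).$$
We use two classes of regions.

* $H$ belongs to $\mathcal S_\infty$ if it coincides with $\{f\le0\}$ in the real part of this ball.
* $H$ belongs to $\mathcal S_\beta$, for $\beta>1$, if $f$ is a polynomial of degree less than $\beta$ and, for real $x$ in the ball,
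$$f(x)<-B\|x-\mu_0\|^\beta\ \Rightarrow\ x\in H,\qquad f(x)>B\|x-\mu_0\|^\beta\ \Rightarrow\ x\notin H .$$

Nothing is assumed about $H$ outside the ball. If $F$ has bounded Hölder norm of order $\beta$ and a nondegenerate gradient as above, then $\{F\le0\}\in\mathcal S_\beta$, with $f$ its Taylor polynomial. Smoother classes are contained in rougher ones after a change of $B$. The function $f$ is used only in the analysis.

We consider boundary points and local alternatives:
$$\|\mu-\mu_0\|\le B/\sqrt n,\qquad \lambda=\sqrt n\,g\cdot(\mu-\mu_0)/\omega .$$
The letters $c,C$ denote positive constants that depend only on $B$. In statements about $\mathcal S_\beta$ they may also depend on $\beta$, $k$ and the scales. In limit statements, $D$, $d$, $H$ and the distribution may all change with $n$.

### 3.2. Multiscale bootstrap

We study three ways of generating $Y^*$.

* *Normal scheme.* The $X_j$ are normal, $\Sigma$ is known, and $Y^*\sim N(y,\sigma^2\Sigma/n)$.
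* *Multiplier scheme.* $Y^*=y+\sigma n^{-1}\sum_jW_j(X_j-y)$ with independent standard normal $W_j$. Thus $Y^*\sim N(y,\sigma^2\hat\Sigma/n)$, where $\hat\Sigma=n^{-1}\sum_j(X_j-y)(X_j-y)^T$.
* *Ordinary scheme.* $Y^*$ is the mean of $m=n/\sigma^2$ draws with replacement from the data.

Choose distinct scales $s_1,\dots,s_k\in[1/B,B]$ and define
$$\hat z=\sum_{i=1}^k w_i\,z(s_i),\qquad w_i=\prod_{j\ne i}\frac{-1-s_j}{s_i-s_j},\qquad \mathrm{AU}k=\bar\Phi(\hat z).$$
Put $L=\sum|w_i|$. When $k$ is fixed the scales are fixed too, apart from the adjustment needed to make $m$ an integer. For $k=1$ and $s_1=1$ we recover the bootstrap probability.

In practice one fits a polynomial by weighted least squares to more than $k$ scales. By the Cauchy–Binet formula, such a fit is a convex combination of $k$-point interpolants. For fixed $k$ and a fixed set of scales, our results therefore cover it as well, even with data-dependent positive weights.

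### 3.3. Scaling-law in high dimension

Section 4 constructs functions $\psi_0,\psi_1,\dots$ from $f$ and $\Sigma$. The first is the signed Mahalanobis distance to $\{f=0\}$. Write
$$\Psi_t=\sum_{j<k}t^j\psi_j .$$

**Theorem 1 (Scaling-law of the bootstrap probability).** *Let $Y^*\sim N(y,s\Sigma/n)$ with $s\in[1/B,B]$, and let $d+k\le cn$.*

*(i) If $H\in\mathcal S_\infty$ and $\|y-\mu_0\|\le c$, then*
$$|z(s)-\sqrt n\,\Psi_{s/n}(y)|\le\sqrt n\,\{C(d+k)/n\}^k .$$

*(ii) If $H\in\mathcal S_\beta$, $2k\ge\beta$, $d\ge\log^2n$ and $\|y-\mu_0\|\le A\sqrt\delta$, then the left side is at most $C\sqrt n\,\delta^{\beta/2}$. Here the constants also depend on $A$.*

So $z(s)$ is nearly a polynomial in $s$, and the expansion parameter is $d/n$ rather than $d/\sqrt n$. This remains true when the bootstrap probability is exponentially small.

## 4. Geometry of smooth surfaces

In this section and in the proofs we take $\mu_0=0$. We write
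$$\Delta F=\operatorname{tr}(\Sigma\nabla^2F),\qquad\Gamma(F,G)=\nabla F\cdot\Sigma\nabla G .$$

### 4.1. Normal coordinates

Put $\eta=\nabla f/\sqrt{\Gamma(f,f)}$ and $\nu=\Sigma\eta$. For small $u\in\mathbb C^D$ with $g\cdot u=0$, let $p(u)=u+h(u)\nu(0)$ be the nearby point at which $f=0$. Define
$$\Xi(u,v)=p(u)+v\,\nu(p(u)),\qquad w=(u,v).$$

**Lemma 1.** *There is $\rho\in[c,1]$ such that $\Xi$ is biholomorphic on $\|w\|<2\rho$ and preserves real points. The first two derivatives of $\Xi$ and $\Xi^{-1}$ are bounded by $C$, and the image of $\|w\|<\rho/2$ contains a ball of radius $c$. The function $\psi_0=v$ satisfies $\Gamma(\psi_0,F)=\partial_vF$ for every $F$. Moreover $f=Q_0\psi_0$, where $Q_0$ is holomorphic, $Q_0(0)=\omega$ and $|Q_0-\omega|\le\omega/2$.*

We regard functions near the origin as functions of $x$ or of $w$, as convenient. We use weighted norms in the manner of Nagumo (1942):
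$$\|F\|_l=\sup_{\|w\|<\rho}b(w)^l|F(w)|,\qquad b(w)=1-\|w\|^2/\rho^2 .$$

**Lemma 2.** *For holomorphic $F$ and $l\ge0$,*
$$\|\nabla F\|_{l+1}\le C(l+2)\|F\|_l,\qquad \|\Delta F\|_{l+2}\le C(l+2)(d+l+2)\|F\|_l .$$

A direct estimate would give $d\,l^2$ in the second bound. The improvement to $l(d+l)$ is what allows $d$ to be proportional to $n$.

### 4.2. Coefficients of the scaling-law

For any smooth function $\psi(t,x)$, differentiation gives
$$\bigl(\partial_t-\tfrac12\Delta\bigr)\bar\Phi\Bigl(\frac{\psi}{\sqrt t}\Bigr)=-\frac{\Phi'(\psi/\sqrt t)}{\sqrt t}\Bigl\{\partial_t\psi-\tfrac12\Delta\psi+\frac{\Gamma(\psi,\psi)-1}{2t}\,\psi\Bigr\}.\tag{2}$$
A Gaussian bootstrap probability solves the heat equation, so we require the braces to vanish for the formal series $\sum t^j\psi_j$. Since $\Gamma(\psi_0,\psi_0)=1$, this requirement is
$$(j+v\partial_v)\psi_j=\tfrac12\Delta\psi_{j-1}-\tfrac12\sum_{\substack{i+p+q=j\\0\le i,p,q<j}}\psi_i\,\Gamma(\psi_p,\psi_q),\qquad j\ge1.\tag{3}$$
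If $G$ denotes the right side, the holomorphic solution is
$$\psi_j(u,v)=\int_0^1\theta^{j-1}G(u,\theta v)\,d\theta .$$
For $\Sigma=I$ and principal curvatures $\kappa_i$, this gives $\psi_1=(2v)^{-1}\sum\log(1+v\kappa_i)$. After rescaling, its first three Taylor terms form the coefficient $\beta_1$ of Shimodaira (2014).

Define two polynomials in $t$:
$$a_t=\frac{\Gamma(\Psi_t,\Psi_t)-1}{2t},\qquad \mathcal E_t=\partial_t\Psi_t-\tfrac12\Delta\Psi_t+a_t\Psi_t .$$

**Lemma 3.** *There are $r\ge c$ and $K=C(d+k)$ such that $|\psi_j|\le K^j$ on $\|x\|<2r$ for $1\le j\le k$. For $\|x\|\le r$ and complex $|t|\le1/(2K)$,*
$$|\Psi_t-\psi_0|\le2K|t|,\qquad |a_t|+\|\nabla a_t\|\le CK,\qquad|\mathcal E_t|\le CK(2K|t|)^{k-1}.$$

The next lemma relates $\Psi_t$ to the linear heat flow $f_t=\sum_j(t/2)^j\Delta^jf/j!$, for either sign of $t$.

**Lemma 4.** *Let $k$ be fixed and let $f$ be a polynomial of degree less than $2k$. For $\|x\|\le c$ and $K|t|\le c$,*
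$$f_t(x)=\Psi_t(x)\{\omega+O(\|x\|+K|t|)\}+O\{|t|+(K|t|)^k\}.$$

The term $O(|t|)$ carries no factor $d$.

## 5. Asymptotic analysis of bootstrap methods

### 5.1. The normal model

Let $Y_t$ be a Brownian motion started at $\mu$ with covariance $t\Sigma$, so that $y=Y_{1/n}$. By Theorem 1, $\hat z$ is close to $\sqrt n\,M_{1/n}$, where $M_t=\Psi_{-t}(Y_t)$. Up to the small drift $\mathcal E$, Itô's formula gives
$$dM=\sqrt{1-2ta}\;dW+aM\,dt,\qquad a=a_{-t}(Y_t),\tag{4}$$
with $W$ a standard Brownian motion. If $a$ were nonrandom, the variance $V$ of $M$ would solve $V'=1-2ta+2aV$. The solution is $V=t$, whatever $a$ is. The value of $a$, of order $d$, thus cancels exactly, and only its fluctuation matters. This explains why $m=-n$ works in high dimension.

**Theorem 2 (Rejection probability in the normal model).** *Use the normal scheme, with $H\in\mathcal S_\infty$, $d+k\le cn$ and $\mu=\mu_0$. Then*
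$$\sup_{0<\alpha<1}|P(\mathrm{AU}k<\alpha)-\alpha|\le C\,\frac{(d+k)\log n}{n^{3/2}}+L\sqrt n\Bigl\{\frac{C(d+k)}n\Bigr\}^k.\tag{5}$$
*If instead $H\in\mathcal S_\beta$, $2k\ge\beta$ and $d\ge\log^2n$, the last term is replaced by $C\sqrt n\,\delta^{\beta/2}$. For $\|\mu-\mu_0\|\le B/\sqrt n$, both bounds hold for $|P(\mathrm{AU}k<\alpha)-\Phi(z_\alpha+\lambda)|$ after adding $C\{(d+k)/n+n^{-1/2}\}$.*

Apart from the logarithm, the first term of (5) has the order of $\gamma_3$ in (1).

For $k\ge2$ equally spaced scales from 1 to 2,
$$L\le\frac{\{6(k-1)\}^{k-1}}{(k-1)!}\le(6e)^k .$$
Taking $k=\lceil\log n\rceil$, we see that the bias for an analytic boundary is $O(n^{-1/2}\log n)$ throughout the range $d\le cn$.

### 5.2. Nonparametric resampling

Put $\xi=X_1-\mu$ and $g'=\nabla^2f(\mu_0)\Sigma g$. We assume
$$E\|\xi\|^p\le(Bd)^{p/2}\ \text{ for }p=\log n,\qquad E(g\cdot\xi)^4\le B,\qquad E(g'\cdot\xi)^4\le B.\tag{6}$$
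Neither a density nor independent coordinates are needed. Multinomial data are allowed.

**Theorem 3 (Validity of the nonparametric AU test).** *Let $H\in\mathcal S_\beta$, let $k\ge\beta/2$ be fixed, and assume (6) and*
$$\log^2n\le d=o(n^{1-1/\beta}).$$
*Use the multiplier scheme, or the ordinary scheme if $\beta\le4$. Then*
$$\hat z=\sqrt n\;g\cdot(y-\mu_0)/\omega+o_P(1).\tag{7}$$
*Consequently $P(\mathrm{AU}k<\alpha)-\Phi(z_\alpha+\lambda)\to0$.*

The right side of (7) is the statistic one would use if the tangent plane and the variance were known. For normal data and $\mu-\mu_0$ proportional to $\Sigma g$, the Neyman–Pearson lemma shows that $\Phi(z_\alpha+\lambda)$ is the largest possible power. The lower bound on $d$ is harmless, since $d$ may be enlarged.

### 5.3. A barrier for ordinary resampling

The restriction $\beta\le4$ for the ordinary scheme is real. Consider
$$X=(\varepsilon_0,\ \sqrt d\,\varepsilon_1e_J)\in\mathbb R^{1+d},\qquad H=\Bigl\{x:\ x_0-x_1^2+\sum_{j=2}^dx_j^2\le0\Bigr\}.\tag{8}$$
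Here $\varepsilon_0,\varepsilon_1$ are random signs, $J$ is uniform on $\{1,\dots,d\}$, the three are independent, and $e_J$ is a coordinate vector. Then $\mu=0\in\partial H$, $\Sigma=I$, condition (6) holds, and $H$ belongs to every smoothness class.

**Theorem 4 (Failure of ordinary resampling).** *In (8), let $n^{3/4}\log n\le d\le n^{1-\epsilon}$ for some $\epsilon>0$. Under the ordinary scheme,*
$$z(s)=\{2\sqrt n\,\log(d/\sqrt n)\}^{1/2}\,(1+s)^{1/4}\,\{1+o_P(1)\}.$$
*For every fixed $k$ and every fixed choice of scales, $P(\mathrm{AU}k<\alpha)\to1$.*

In this range, the cheapest way for a replicate to reach $H$ is to draw a few observations very many times. The probability of this event has nothing to do with the local geometry of $\partial H$. Gaussian multipliers do not behave in this way. By Theorem 3 they give a valid test in the same example when $2k>1/\epsilon$.

### 5.4. Limits for all tests

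The following bounds apply to all tests, including those that know $H$ completely. They adapt the random-sign and mixture arguments of Nemirovski (2000), Ingster and Suslina (2003) and Koltchinskii and Zhilova (2021). Write $\pi(\mu)$ for the rejection probability of a test based on $y\sim N(\mu,I_{d+1}/n)$.

**Theorem 5 (No test has a larger range).**

*(i) Let $\beta>1$, $2\le d\le n$ and $0<a\le\frac14(\delta/2)^{\beta/2}$. There are a region $H$, belonging to $\mathcal S_\beta$ at every boundary point with $B=B(\beta)$, and a set $\mathcal A$ of points at distance $a$ from $H$, such that every test satisfies*
$$\min_{\mathcal A}\pi\le\sup_{\partial H}\pi+e^{-d/11}.$$

*(ii) Let $H=\{(u,v):v\le\|u\|^2\}$ and $\lambda>0$. Every test satisfies*
$$\pi(0,\lambda/\sqrt n)\le\sup_{\partial H}\pi+\tfrac12\bigl(e^{\lambda^2n/(2d)}-1\bigr)^{1/2}.$$

If $d\ge cn^{1-1/\beta}$, we may take $a$ of order $n^{-1/2}$ in (i). The conclusion of Theorem 3 is then impossible for any test. By (ii), no test is valid for analytic boundaries when $d/n\to\infty$.

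### 5.5. Number of replicates

So far the bootstrap probabilities have been treated as known.

**Theorem 6 (Monte Carlo cost).**

*(i) Theorem 3 remains true when each bootstrap probability is replaced by a frequency among $R$ replicates, provided $R\,e^{-Cd^2/n}\to\infty$.*

*(ii) Let $y\sim N(\mu,I_d/n)$ with $2\le d\le n$, and let $H$ be an unknown ball of radius one. Consider any randomized test that sees $y$ and checks the membership of at most $R$ adaptively chosen points. For every $a>0$,*
$$\inf_{(H,\mu):\ \operatorname{dist}(\mu,H)=a}P(\text{reject})\ \le\sup_{(H,\mu):\ \mu\in\partial H}P(\text{reject})+(2R+C)\,e^{-cd^2/n}.$$

Thus polynomially many replicates suffice if and only if $d=O(\sqrt{n\log n})$. In larger dimensions the AU $p$-value is still correct, but computing it efficiently requires information about $H$ beyond membership.

Our results do not cover boundaries with corners, such as those arising when several trees are tied. They leave a logarithmic gap between Theorems 3 and 4, and the range $d\le cn$ is proved only for the normal scheme.

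## Appendix

**Proof of Lemma 1.** Cauchy's inequality along complex lines bounds each derivative of $f$ in operator norm, independently of $D$. Hence $\eta$ and $\nu$ are holomorphic and bounded on a ball of radius $c$. Since $g\cdot\nu(0)=\omega$, the implicit function theorem gives $h$, with $h(0)=0$ and $\nabla h(0)=0$.

The derivative of $\Xi$ at the origin is $(u,v)\mapsto u+v\nu(0)$. Its inverse is bounded, because $v=g\cdot x/\omega$. The radii in the implicit and inverse function theorems depend only on such bounds and on bounds for second derivatives. This proves the claims about $\Xi$.

Evaluate $\eta$ at $p(u)$. Since $\eta\cdot\Sigma\eta=1$, we have
$$\eta\cdot\partial_v\Xi=1,\qquad\eta\cdot\partial_u\Xi=\eta\cdot\partial_up+v\,\eta\cdot\Sigma\,\partial_u\eta=0 .$$
So $\nabla\psi_0=\eta(p(u))$ and $\Sigma\nabla\psi_0=\partial_v\Xi$, which gives $\Gamma(\psi_0,F)=\partial_vF$. Finally, take $Q_0=\int_0^1\partial_v(f\circ\Xi)(u,\theta v)\,d\theta$ and decrease $\rho$ if necessary. ∎

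**Proof of Lemma 2.** Fix $w$ and put $b'=b(w)/(l+2)$. For $\|h\|\le C$, we have $b(w+\zeta h)\ge b(w)-b'$ whenever
$$|\zeta|\le c\min\{b'/|\langle h,w\rangle|,\ \sqrt{b'}\},$$
where $\langle\cdot,\cdot\rangle$ is the Hermitian product. On this disc $|F|\le e\,b(w)^{-l}\|F\|_l$. The radius is at least $cb'$, which gives the first bound. Cauchy's inequality on the same disc gives
$$|\nabla_w^2F[h,h]|\le C\,b(w)^{-l}\|F\|_l\,\{|\langle h,w\rangle|^2/b'^2+1/b'\}.$$

Let $(\lambda_i,e_i)$ be the eigenpairs of $\Sigma$, and put $h_i=(\Xi^{-1})'e_i$. Then $\Delta F=\sum\lambda_i\nabla_w^2F[h_i,h_i]$ plus a first-order term bounded by $Cd\|\nabla F\|$. Now use $\sum\lambda_i\le Bd$ and $\sum\lambda_i|\langle h_i,w\rangle|^2\le C\|w\|^2$. ∎

**Proof of Lemma 3.** Put $K_0=C_0(d+k)$. We show by induction that
$$\|\psi_j\|_{2j-2}\le\epsilon_0K_0^j/j^3,\qquad1\le j\le k,$$
choosing $\epsilon_0$ small and then $C_0$ large. Since $b(u,\theta v)\ge b(u,v)$, solving (3) multiplies each weighted norm by at most $1/j$. For $j=1$, we have $\|\psi_1\|_0\le Cd\le\epsilon_0K_0$.

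Let $j\ge2$. By Lemma 2,
$$\|\Delta\psi_{j-1}\|_{2j-2}\le C\epsilon_0K_0^j/(C_0j^2).$$
Each term of the sum in (3) has at least two positive indices. A factor with positive index $p$, differentiated or not, has $\|\cdot\|_{2p-1}$ at most $C\epsilon_0K_0^p/p^2$. A factor with index zero is bounded. The total weight is therefore at most $2j-2$. Using $\sum_{0<p<j}p^{-2}(j-p)^{-2}\le Cj^{-2}$ once or twice, the sum has norm at most $C\epsilon_0^2K_0^j/j^2$. Dividing by $j$ completes the induction.

On $\|w\|\le\rho/2$ we obtain $|\psi_j|\le K^j$ with $K=2K_0$. For $|t|\le1/(2K)$ and $\|x\|\le r$, it follows that $\Psi_t$ and its first two derivatives are bounded by $C$, and that $|\partial_t\Psi_t|\le CK$. The maximum principle in $t$ then bounds $a_t$, $\nabla a_t$ and $\mathcal E_t$ by $CK$. By (3), $\mathcal E_t$ is divisible by $t^{k-1}$, and Schwarz's lemma gives the last claim. ∎

**Proof of Lemma 4.** With $k$ fixed, each application of $\Delta$ costs a factor $CK$ on a slightly smaller ball. The coefficients of $t^j$ in $\Psi_t$, $f_t$ and $a_t$ are $O(K^j)$, $O(K^j)$ and $O(K^{j+1})$ respectively.

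Starting from $Q_0$, define $Q_t=\sum_{j<k}t^jQ_j$ by
$$\partial_tQ-\tfrac12\Delta Q-aQ\equiv0\pmod{t^{k-1}}.$$
Then $Q_j=O(K^j)$, so $Q_t=\omega+O(\|x\|+K|t|)$. The polynomial $G_t=f_t-\Psi_tQ_t$ vanishes at $t=0$. The terms containing $a$ cancel in the product rule, and so
$$\partial_tG-\tfrac12\Delta G\equiv\Gamma(\Psi,Q)\pmod{t^{k-1}}.$$
The coefficient of $t^j$ on the right is $O(K^j)$. By induction, the coefficient of $t^j$ in $G$ is $O(K^{j-1})$ for $1\le j<k$. The finitely many remaining coefficients are $O(K^j)$. ∎

**Proof of Theorem 1.** We use barriers built from the signed distance, as in the analysis of diffusion-generated motion by Evans (1993) and Barles and Georgelin (1995).

Let $Z_t$ be a Brownian motion with covariance $t\Sigma$, and put $P_t(x)=P(x+Z_t\in H)$. Suppose that, in the real ball of radius $\varrho\le r$, the set $H$ contains $\{\psi_0<-\epsilon\}$ and misses $\{\psi_0>\epsilon\}$. We claim that
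$$|\sqrt t\,\bar\Phi^{-1}(P_t(x))-\Psi_t(x)|\le C\epsilon+(CKt)^k+C\sqrt t\,e^{-c\varrho^2/t}\tag{9}$$
whenever $\|x\|+\epsilon\le c\varrho$ and $0<Kt\le c\varrho^2$.

Take $\epsilon'>\epsilon$ and put $e(t)=e^{C_1Kt}\{\epsilon'+C_1(2Kt)^k\}$. For large $C_1$, Lemma 3 gives $e'\ge|a_t|e+|\mathcal E_t|$. Define
$$U^\pm(t,x)=\bar\Phi\bigl(\{\Psi_t(x)\pm e(t)\}/\sqrt t\bigr).$$
The braces in (2) equal $\mathcal E\pm(e'+ae)$. Hence $U^+(t-\tau,x+Z_\tau)$ is a submartingale in $\tau$, and the same expression with $U^-$ is a supermartingale, until $\|Z_\tau\|$ reaches $\varrho/2$.

If that does not happen, then as $\tau\uparrow t$ the upper limit of the first process is at most $1_H(x+Z_t)$, and the lower limit of the second is at least $1_H(x+Z_t)$. Therefore
$$U^+(t,x)-q\le P_t(x)\le U^-(t,x)+q,\qquad q=P\Bigl(\sup_{\tau\le t}\|Z_\tau\|\ge\varrho/2\Bigr).$$
Since $E\|Z_t\|\le\sqrt{Bdt}\le\varrho/4$, Lévy's inequality and Gaussian concentration give $q\le2e^{-\Lambda^2}$, where $\Lambda^2=\varrho^2/(32Bt)$.

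Let $\epsilon'\downarrow\epsilon$. For small $c$ we have $\Lambda\ge2$ and $|\Psi_t(x)|+e(t)\le\Lambda\sqrt t/2$. Adding or subtracting $q$ then moves the normal quantile by at most $q/\Phi'(\Lambda)\le Ce^{-\Lambda^2/2}$. This proves (9).

Now put $t=s/n$. For (i), take $\varrho=r$ and $\epsilon=0$, and use $e^{-c/t}\le(kt/c)^k$. For (ii), take $\varrho=C_2\sqrt\delta$ with $C_2$ large. Since $f=Q_0\psi_0$, we may take $\epsilon=C\varrho^\beta$. The last term of (9) is then at most $Ce^{-d}\le C\delta^{\beta/2}$. ∎

**Proof of Theorem 2.** Put $T=1/n$ and $Y_t=\mu+Z_t$. The weights $w_i$ reproduce polynomials of degree less than $k$. So, by Theorem 1, outside an event of probability $Cn^{-2}$ the difference $|\hat z-\sqrt n\,\Psi_{-T}(Y_T)|$ is bounded by the last term of (5), or by its stated replacement. We may also require that $\|Y_t\|\le r$ for all $t\le T$ outside this event.

Let $\Pi$ be the projection onto the real ball of radius $r$. Put
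$$a(t)=a_{-t}(\Pi Y_t),\qquad\varsigma(t)^2=1-2ta(t)=\Gamma(\Psi_{-t},\Psi_{-t})(\Pi Y_t)\in[\tfrac12,\tfrac32].$$
By Lévy's characterization, $dW=\varsigma^{-1}\nabla\Psi_{-t}(\Pi Y_t)\cdot dZ$ defines a standard Brownian motion. Let $\bar a(t)=Ea(t)$ and $\bar\varsigma^2=1-2t\bar a$, and solve
$$dM=\varsigma\,dW+aM\,dt,\qquad dN=\bar\varsigma\,dW+\bar aN\,dt,\qquad M_0=N_0=\psi_0(\mu).$$
While $\|Y_t\|\le r$, Itô's formula shows that $\Psi_{-t}(Y_t)$ satisfies the first equation with the additional drift $-\mathcal E_{-t}(Y_t)$. By Lemma 3 and Gronwall's inequality, $|\Psi_{-T}(Y_T)-M_T|\le(CKT)^k$ outside the exceptional event.

The variable $N_T$ is normal. Its variance is $T$, as explained after (4). Its mean is $\psi_0(\mu)\exp\int_0^T\bar a$. This is zero if $\mu=\mu_0$, and in general it equals $\sqrt T\{\lambda+O(KT+\sqrt T)\}$.

It remains to compare $M$ with $N$. The function $a_{-t}\circ\Pi$ is $CK$-Lipschitz. Gaussian concentration therefore gives, for $p\ge2$,
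$$\|a-\bar a\|_{L^p}\le CK\sqrt{pT},\qquad\|\varsigma-\bar\varsigma\|_{L^p}\le CKT\sqrt{pT}.$$
The Burkholder–Davis–Gundy inequality, with constant $C\sqrt p$, and Gronwall's inequality give $\|M_t\|_{L^p}\le C\sqrt{pT}$. Apply the same two inequalities to
$$d(M-N)=(\varsigma-\bar\varsigma)\,dW+\bar a(M-N)\,dt+(a-\bar a)M\,dt .$$
The result is $\|M_T-N_T\|_{L^p}\le CpKT^2$. With $p=2\log n$, Markov's inequality gives $\sqrt n|M_T-N_T|\le CKn^{-3/2}\log n$ with probability at least $1-n^{-2}$. The theorem follows because the normal density is bounded. ∎

The next lemma is needed for Theorem 3. In it, and in the proof of that theorem, $\Delta$, $f_t$ and $\Psi_t$ are formed with $\hat\Sigma$ in place of $\Sigma$.

**Lemma 5.** *Assume the conditions of Theorem 3 and put $\xi_j=X_j-\mu$. With probability tending to one,*
$$\max_j\|\xi_j\|\le C\sqrt d,\qquad\|\hat\Sigma\|\le C,\qquad\|y\|\le C\sqrt\delta .$$
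*Moreover $\|(\hat\Sigma-\Sigma)g\|=O_P(\sqrt\delta)$, and*
$$f_{-1/n}(y)=g\cdot y+o_P(n^{-1/2}).\tag{10}$$

**Proof.** The first bound is Markov's inequality with $p=\log n$. The same moment gives $E\max\|\xi_j\|^2\le e^2Bd$.

Put $\tilde\Sigma=n^{-1}\sum\xi_j\xi_j^T=\hat\Sigma+\bar\xi\bar\xi^T$. Rudelson's inequality (Vershynin, 2012, Theorem 5.48) gives
$$E\|\tilde\Sigma-\Sigma\|\le\max(\|\Sigma\|^{1/2}\gamma,\gamma^2),\qquad\gamma^2=Cn^{-1}\log n\;E\max\|\xi_j\|^2 .$$
Since $\delta\log n\to0$, the second bound follows. The third holds because $\|\bar\xi\|^2$ has mean at most $B\delta$ and variance $O(d^2/n^3+d/n^2)=o(\delta^2)$. Also $E\|(\tilde\Sigma-\Sigma)g\|^2\le n^{-1}E\|\xi\|^2(g\cdot\xi)^2\le C\delta$.

For (10), note that $\hat\Sigma$ and $\tilde\Sigma$ have traces $O_P(d)$ and differ by $O_P(\delta)$ in trace norm. Replacing one by the other changes $f_{-1/n}(y)$ by $O_P(\delta/n)$. After this replacement, the complex representation of Stefanski (1989) gives
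$$f_{-1/n}(y)=E_W\,f\Bigl(\mu+n^{-1}\sum_j(1+\mathrm iW_j)\xi_j\Bigr).$$
Expand $f$ about $\mu$. The constant and linear terms give $g\cdot y+O_P(1/n)$.

A term of degree $l\ge2$ is a sum over $j_1,\dots,j_l$ of $n^{-l}T[\xi_{j_1},\dots,\xi_{j_l}]$, for a bounded symmetric form $T$, multiplied by moments of $1+\mathrm iW$. Group the indices according to which of them coincide. Blocks of size two contribute nothing, because $E(1+\mathrm iW)^2=0$.

If all indices are distinct, the sum is a degenerate $U$-statistic. Integrating out one argument and using $\|\Sigma\|\le B$, its second moment is at most $Cn^{-l}d^{l-1}=C\delta^{l-1}/n$.

Otherwise there are $p\ge0$ singletons and blocks of sizes $l_1,\dots,l_b\ge3$, with $b\ge1$. Given the observations in these blocks, the sum over the singletons is again degenerate. The $L^1$ norm is therefore at most
$$Cn^{-l}(nd)^{p/2}\prod_i n\,d^{l_i/2}=C\delta^{p/2}\prod_i\delta^{l_i/2}n^{1-l_i/2}\le C\delta^{3/2}n^{-1/2}.$$
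Both contributions are $o_P(n^{-1/2})$. ∎

**Proof of Theorem 3.** The last assertion follows from (7) by Lyapunov's theorem. The condition on $d$ says that $\sqrt n\,\delta^{\beta/2}\to0$, and hence $\sqrt n\,\delta^k\to0$.

*Multiplier scheme.* By Lemma 5, with probability tending to one Theorem 1(ii) applies conditionally on the data, with $\hat\Sigma$ in place of $\Sigma$. Thus $\hat z=\sqrt n\,\Psi_{-1/n}(y)+o_P(1)$. Lemma 4 gives
$$\sqrt n\,f_{-1/n}(y)=\sqrt n\,\Psi_{-1/n}(y)\{\omega+o_P(1)\}+o_P(1),$$
and (10) yields (7).

*Ordinary scheme.* Now $f$ has degree at most three, $f_t=f+\frac t2\Delta f$, and $d=o(n^{3/4})$. Put $\tilde\omega^2=\nabla f(y)\cdot\hat\Sigma\nabla f(y)=\omega^2+o_P(1)$. By (10) it suffices to prove that, for each $m\asymp n$,
$$\bar\Phi^{-1}(\mathrm{BP})=z+o_P(1),\qquad z:=\sqrt m\,f_{1/m}(y)/\tilde\omega .\tag{11}$$
Indeed, $z(s)$ is then within $o_P(1)$ of $\sqrt n f_{s/n}(y)/\tilde\omega$, which is a polynomial in $s$ of degree less than $k$.

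Condition on the data. Let $\zeta_1,\dots,\zeta_m$ be the draws from $\{X_j-y\}$, and let $P$ and $E$ refer to them. By (6) and Lemma 5, we may assume that
$$\|\zeta\|\le C\sqrt d,\qquad\|\hat\Sigma\|\le C,\qquad\|y\|+\|(\hat\Sigma-\Sigma)g\|\le C\sqrt\delta,$$
$$E(g\cdot\zeta)^4+E(g'\cdot\zeta)^4\le C,\qquad|z|\le C(1+d/\sqrt n).$$
These hold with probability as close to one as we wish if $C$ is large. They imply $|g\cdot\zeta|+|g'\cdot\zeta|\le Cn^{1/4}$. Choose $\kappa$ with
$$\max(\log n,\ d^2/n)\ll\kappa^2\ll\min(d,\sqrt n),$$
so that $z=o(\kappa)$.

*Step 1: reduction to a martingale.* Put $S_i=m^{-1}\sum_{l\le i}\zeta_l$. By Talagrand's inequality in the form of Bousquet (2002), with probability at least $1-e^{-x}$,
$$\|S_i\|\le2E\|S_i\|+C\sqrt{x\|\hat\Sigma\|/m}+Cx\sqrt d/m .$$
Use this and Bernstein's inequality with $x=\kappa^2$. Outside an event of probability $Cme^{-\kappa^2}$,
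$$\|S_i\|\le C\sqrt\delta,\qquad|g'\cdot S_i|\le C\kappa/\sqrt n\qquad\text{for all }i.\tag{12}$$

Put $t_i=(m-i)/m^2$, $g_i=\nabla f_{t_i}(y+S_{i-1})$ and $A_i=\nabla^2f(y+S_{i-1})$. Telescoping $f_{t_i}(y+S_i)$ gives
$$f(Y^*)=f_{1/m}(y)+\frac1m\sum_ig_i\cdot\zeta_i+\frac1{2m^2}\sum_i\{\zeta_i\cdot A_i\zeta_i-\operatorname{tr}(\hat\Sigma A_i)\}+O(d^{3/2}/n^2).$$
After the first violation of (12), redefine $g_i=\nabla f(y)$ and $A_i=0$. By Azuma's inequality, the third term on the right is $O(\kappa d/n^{3/2})=o(n^{-1/2})$ outside an event of probability $2e^{-\kappa^2}$. The last term is also $o(n^{-1/2})$. Under (12), so is $B\|Y^*\|^\beta$.

Put $\chi_i=g_i\cdot\zeta_i/(\tilde\omega\sqrt m)$ and $V=z+\sum\chi_i$. We have shown that, for some $\epsilon_n\to0$,
$$P(V\le-\epsilon_n)-e^{-\kappa^2/2}\le\mathrm{BP}\le P(V\le\epsilon_n)+e^{-\kappa^2/2}.\tag{13}$$

*Step 2: conditional moments.* Before the violation, $g_i=\nabla f(y)+\nabla^2f(0)S_{i-1}+O(\delta)$. Since $\hat\Sigma\nabla f(y)=\Sigma g+O(\sqrt\delta)$,
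$$g_i\cdot\hat\Sigma g_i=\tilde\omega^2+2g'\cdot S_{i-1}+O(\delta)=\tilde\omega^2+o(1/\kappa).$$
Also $\|g_i-g\|\le C\sqrt\delta$. Hence $|(g_i-g)\cdot\zeta|\le Cd/\sqrt n$ and $E_{i-1}|(g_i-g)\cdot\zeta_i|^3\le Cd^2/n^{3/2}\to0$. So, on every path,
$$|\chi_i|\le Cn^{-1/4},\qquad\sum E_{i-1}\chi_i^2=1+o(1/\kappa),\qquad\sum E_{i-1}|\chi_i|^3\le Cn^{-1/2}.$$

*Step 3: change of measure.* As in Grama and Haeusler (2000), define $\tilde P$ by
$$d\tilde P/dP=\prod_i\bigl(e^{-z\chi_i}\big/E_{i-1}e^{-z\chi_i}\bigr).$$
We have $z\chi_i\to0$ uniformly and $z^2/\sqrt n\to0$. Taylor expansion therefore gives, uniformly over paths,
$$dP/d\tilde P=\exp\{zV-z^2/2+o(|z|)\},\qquad\sum\tilde E_{i-1}\chi_i=-z+o(1).$$
The conditional variances under $\tilde P$ sum to $1+o(1)$. By the martingale central limit theorem, $V$ converges to $N(0,1)$ under $\tilde P$.

Pass to a subsequence along which $z$ converges in $[-\infty,\infty]$. If the limit is finite, Le Cam's third lemma and (13) give (11). If $z\to\infty$, then for each $\epsilon>0$ and large $n$,
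$$e^{-z^2/2-2\epsilon z-o(z)}\,\tilde P(-2\epsilon\le V\le-\epsilon)\le P(V\le\pm\epsilon_n)\le e^{-z^2/2+o(z)}.$$
Since $z=o(\kappa)$, (13) gives $\log\mathrm{BP}=-z^2/2+o(z)$, which implies (11). If $z\to-\infty$, apply the same argument to $1-\mathrm{BP}$. ∎

**Proof of Theorem 4.** Divide the data into cells according to $(J,\varepsilon_1)$. With probability tending to one, all $2d$ cells contain $\{1+o(1)\}n/(2d)$ observations. Moment calculations give
$$y_0=O_P(n^{-1/2}),\qquad\sum_{j\ge2}y_j^2=\delta\{1+o_P(1)\},\qquad\sum_{j\ge2}y_j^4=O_P(d/n^2).$$
Condition on the data. Let $N_j^\pm$ be the cell counts of the resample, so that $Y_j^*=\sqrt d\,(N_j^+-N_j^-)/m$. Put
$$U=\sum_{j\ge2}Y_j^{*2},\qquad A=(1+s)\delta,\qquad N=m\sqrt{A/d}=\frac{\sqrt{n(1+s)}}s,\qquad\ell=\log\frac d{\sqrt n}.$$
We show that $-\log\mathrm{BP}=\{1+o(1)\}N\ell$. Fix a small $\gamma>0$.

*Upper bound.* If $Y^*\in H$, then one of the following three events occurs.

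* $Y_0^*\le-\gamma A$. By Hoeffding's inequality, this has probability at most $e^{-c\gamma^2d^2/n}$.
* $U\le(1-\gamma)A$. Replace $m$ by a Poisson number of draws with mean $m$, at the cost of a factor $e\sqrt m$ in probability. The nonnegative terms $Y_j^{*2}$ become independent. Their means sum to $A\{1+o(1)\}$, and their second moments sum to $O(d/n^2)$. The lower-tail inequality obtained from $e^{-x}\le1-x+x^2/2$ gives probability at most $e\sqrt m\,e^{-c\gamma^2d}$.
* $N_1^++N_1^-\ge\sqrt{1-2\gamma}\,N$. This count is binomial with mean of order $n/d$. The probability is at most $\exp[-\sqrt{1-2\gamma}\,N\{\ell+O(1)\}]$.

The third bound dominates, because $d\ge d^2/n\gg N\ell$.

*Lower bound.* Put $N'=\lceil(1+\gamma)N\rceil$. The event $\{N_1^+=N',\,N_1^-=0\}$ has probability at least
$$\exp[-N'\{\ell+O(1)\}-Cn/d],$$
and $n/d=o(N)$. Given this event, $Y_1^{*2}\ge(1+\gamma)^2A$, and $Y_0^*=O_P(n^{-1/2})=o_P(A)$. The conditional mean of $U$ is at most $A\{1+o(1)\}$. By Markov's inequality, $U\le(1+\gamma)A$ with conditional probability at least $\gamma/3$. Thus $Y^*\in H$ with conditional probability at least $\gamma/4$.

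Letting $\gamma\to0$ gives $z(s)=\{1+o_P(1)\}\sqrt{2sN\ell}$, which is the stated formula.

It remains to show that $\sum w_i(1+s_i)^{1/4}>0$. Put $x_i=1+s_i$. The interpolation error formula for $1/(x+u)$, evaluated at $x=0$, gives
$$\sum_iw_i\frac{x_i}{x_i+u}=\prod_i\frac{x_i}{x_i+u}>0\qquad(u>0).$$
Since $x^{1/4}$ is a positive multiple of $\int_0^\infty\frac{x}{x+u}u^{-3/4}du$, the claim follows. Hence $\hat z\to+\infty$ in probability. ∎

**Proof of Theorem 5.** (i) Put $\varrho=\sqrt{\delta/2}$. By comparison of volumes, the ball of radius $\varrho$ in $\mathbb R^d$ contains $2^d$ points at mutual distances at least $\varrho/2$. Group them into $M=2^{d-1}$ pairs. Select one point $\theta_j$ from each pair, and call the other $\theta_j'$.

Let $h_0$ be a fixed smooth function of $\|u\|^2$, with values in $[0,1]$, equal to one at the origin and vanishing for $\|u\|\ge1/4$. Define
$$H=\Bigl\{(u,v):v\le a\sum_jh_0\bigl((u-\theta_j)/\varrho\bigr)\Bigr\},\qquad\mathcal A=\{(\theta_j',a)\}.$$
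The bumps are disjoint, and their derivatives of order $l$ are $O(a\varrho^{-l})$ in operator norm. Since $a\le\varrho^\beta/4$, the Hölder norm of order $\beta$ is bounded. The points $(\theta_j,a)$ lie on $\partial H$, and the points of $\mathcal A$ lie at distance $a$ from $H$.

Let $p_\theta$ be the density of $N(\theta,I_d/n)$, and put $G=M^{-1}\sum(p_{\theta_j}-p_{\theta_j'})$. If the selection within each pair is made at random, the cross terms vanish on average, and
$$E\int G^2/p_0\le2e^{n\varrho^2}/M=4(\sqrt e/2)^d .$$
So for some selection, the uniform mixtures over $\{(\theta_j,a)\}$ and over $\mathcal A$ are within total variation distance $(\sqrt e/2)^{d/2}\le e^{-d/11}$.

(ii) Put $a=\lambda/\sqrt n$ and mix uniformly over the boundary points $(u,a)$ with $\|u\|^2=a$. The $\chi^2$ divergence of this mixture from the law at $(0,a)$ is $Ee^{naU_1}-1$, where $U_1$ is a coordinate of a uniform unit vector in $\mathbb R^d$. This is at most $e^{n^2a^2/(2d)}-1$. ∎

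**Proof of Theorem 6.** (i) In both schemes, the proof of Theorem 3 gives $|z(s)-\hat z|\le Cd/\sqrt n+o_P(1)$ with a nonrandom $C$, and $\hat z=O_P(1)$. Hence
$$\min(\mathrm{BP},1-\mathrm{BP})\ge\exp\{-Cd^2/n-O_P(1)\}.$$
Under the stated condition, the observed frequencies of $H$ and of its complement have relative error $o_P(1)$. This changes each $z(s_i)$ by $o_P(1)$.

(ii) Draw $\mu\sim N(0,\tau^2I)$ and write $y=\mu+Z/\sqrt n$. Let $H$ have centre $\mu-(1+a)U$, where $U$ is an independent uniform unit vector and $a\ge0$. The centre is $y-V$, with $V=Z/\sqrt n+(1+a)U$. As $\tau\to\infty$, the joint law of $(y,V)$ differs by $o(1)$ in total variation from the law in which $y\sim N(0,\tau^2I)$ is independent of $V$. We work with the latter.

The vector $V$ is spherically symmetric, and
$$\|V\|^2=(1+a+G/\sqrt n)^2+\chi^2_{d-1}/n,\qquad G\sim N(0,1).$$
Outside an event of probability $Ce^{-cd^2/n}$, we have $G\ge-d/(8\sqrt n)$ and $\chi^2_{d-1}\ge d/2$. Then $\|V\|^2\ge1+\delta/4$.

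A point $y-w$ lies in $H$ only if
$$2w\cdot V\ge\|w\|^2+\|V\|^2-1\ge2\|w\|\sqrt{\|V\|^2-1}.$$
This is impossible for $w=0$. Otherwise it requires the cosine of the angle between $w$ and $V$ to be at least $\sqrt{\delta/5}$. A spherical cap with cosine at least $x$ has measure at most $e^{-dx^2/2}$ (Ball, 1997, Lemma 2.2). For a fixed $w$, the conditional probability given $\|V\|$ is thus at most $e^{-d^2/(10n)}$.

Run the test with every membership question answered "no". Its questions and its decision are then independent of $V$, and their law does not depend on $a$. By a union bound, the actual run coincides with this one except with probability $(R+C)e^{-cd^2/n}$. Compare the given $a$ with $a=0$, and let $\tau\to\infty$. ∎
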